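\documentclass[letterpaper,aps,prb,twocolumn]{revtex4}

\usepackage{amsmath}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Fastest Transient Responses and Minimal Memory of First Difference Based Chaos Control for Maps with Uncertain Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unstable fixed point of a chaotic map can be stabilized, without knowing its position, by feeding back first differences of the system value. One difference works only if the slope of the map is greater than $-3$. Here we use the $N$ most recent differences and require one choice of gains to work for a whole set of slopes. For any compact set of slopes, or of complex eigenvalues, we give a necessary and sufficient condition for control and an exact equation for the best convergence rate over all $N$. This answers a question of Dmitrishin, Khamitova, and Stokolos. We then find how much memory is needed. For a slope known to lie within $\delta<2$ of $\mu_0$, the least $N$ is asymptotic to $(\ln|\mu_0|)^2/[2\ln(2/\delta)]$ as $\mu_0\to-\infty$, compared with $\log_2|\mu_0|$ for an exactly known slope. In the same limit we obtain the fastest transient response for every $N$. The bounds come from the growth theorem for univalent functions and are matched by controllers built from Chebyshev polynomials.
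\end{abstract}

\maketitle

\section{Introduction}
Ott, Grebogi, and Yorke showed that small parameter perturbations can hold a chaotic system at an unstable fixed point.\cite{ott} Their method needs the position of that point. Delayed feedback control (DFC) avoids this by using differences of observed values.\cite{pyragas,bielawski} Hellen and Thomas derived and measured the transient response of DFC with one difference for a 1-dimensional map.\cite{hellen} For a slope $\mu<-1$ at the fixed point, control requires $\mu>-3$, and their best gain gives the convergence factor $\sqrt{1-\mu}-1$ per iteration. They noted that the control tolerates drift if the derivatives of the map change little. Here we determine how much the slope may vary, how fast the convergence can then be, and how many stored differences it takes.

We consider a continuously differentiable map with fixed point $x^*=f(x^*,a_0)$, controlled through the first differences $d(x_n)=x_n-x_{n-1}$:
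\begin{subequations}
\label{eq:system}
\begin{align}
x_{n+1}&=f(x_n,a_n),\\
a_n&=a_0+\sum_{j=1}^{N}K_j\,d(x_{n-j+1}).
\end{align}
\end{subequations}
The gains $K_j$ are real, and $N=1$ is the system of Hellen and Thomas. We take the partial derivative $f_a\neq0$ at the fixed point as known. The slope $\mu=f_x$ is a constant known only to lie in a set $M$.

The closest earlier work is that of Dmitrishin, Khamitova, and Stokolos, continued with Hagelstein.\cite{dks,dhks} They showed that a controllable set $M$ has diameter at most 16, and that each of its connected components has diameter at most 4. In the other direction, they recorded that a single real slope is controllable when $1-2^{N+1}<\mu<1$, as is any closed interval inside $(-3,1)$. Reference~\onlinecite{dks} poses the problem of a necessary and sufficient condition on $M$, and lists it as open even for one complex conjugate pair. The best rate for one known slope follows from the root optimization theorem of Blondel \emph{et al.}\cite{blondel} Optimal rates and memory have also been studied for schemes that rescale or average the output of the map itself,\cite{sarlette,dfs} an operation that Eq.~\eqref{eq:system} does not provide.

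We first find the exact condition for control and the best convergence factor [Eqs.~\eqref{eq:criterion} and \eqref{eq:rinf}]. Next we bound what $N$ differences can do on an interval of slopes, and construct gains that nearly reach the bound. Together these give the minimal memory and the trade between memory and speed, with sharp leading constants [Eqs.~\eqref{eq:memory} and \eqref{eq:tradeoff}]. The work is analytical, and all numbers quoted are evaluations of the formulas.

\section{Predictions}
We linearize Eq.~\eqref{eq:system} and look for solutions $x_n-x^*=\lambda^n$. With $z=1/\lambda$, the nonzero characteristic multipliers are given by $F(z)=\mu$, where
\begin{equation}
\label{eq:F}
F(z)=\frac1z-(1-z)k(z),\quad k(z)=f_a\sum_{j=1}^NK_jz^{j-1}.
\end{equation}
The possible $F$ are exactly the sums of $1/z$ and a real polynomial of degree at most $N$ that satisfy $F(1)=1$.

For a map in several dimensions with the feedback added directly to the state, triangularizing the Jacobian gives the same equation for each eigenvalue $\mu$, with $f_a=1$. To include this case, we let $M$ be any compact set in the complex plane that is symmetric about the real axis and has at least two points. The symmetry is no restriction because the gains are real.

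We say that the gains \emph{achieve} a factor $r=e^{-\gamma}\le1$ if every multiplier satisfies $|\lambda|<r$ for every $\mu$ in $M$. Transients that start close enough to $x^*$ then obey $d(x_n)=O(r^n)$. We call $M$ controllable if $r=1$ can be achieved. As in Ref.~\onlinecite{dks}, achieving $r$ means that
\begin{equation}
\label{eq:avoid}
F(z)\notin M\quad\text{for }0<|z|\le1/r.
\end{equation}
By compactness this then holds on a slightly larger disk. Let $r_N$ be the infimum of the factors achievable with $N$ gains, with $r_N=1$ if there are none, and let $r_\infty=\lim r_N$.

We convert Eq.~\eqref{eq:avoid} into an interpolation problem in the unit disk. This strategy goes back to Tannenbaum's work on gain margins.\cite{tannenbaum} Eremenko used Carath\'eodory's theorem on omitted values, followed by approximation, in the same spirit for a related stabilization problem.\cite{eremenko}

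Let $\Omega$ be the unbounded component of the complement of $M$. By the uniformization theorem $\Omega$ is covered by a half-plane. Dividing by the translation that corresponds to one turn around $\infty$ gives an analytic covering map $\Phi$ from $0<|w|<1$ onto $\Omega$, with
\begin{equation}
\label{eq:cover}
\Phi(w)=\frac{c}{w}+O(1)\quad(w\to0),\qquad c>0.
\end{equation}
This normalization makes $\Phi$ unique, so the symmetry of $M$ makes $\Phi$ real on the real axis. The number $c$ measures the size of $M$. For connected $M$, the map $\Phi$ is the Riemann map and $c$ is the logarithmic capacity.

Let $\mu_+$ be the largest real point of $M$, or $-\infty$ if there is none. Since $\Phi'\neq0$, the function $\Phi$ decreases on $(0,1)$, and it stays above $\mu_+$. It takes every value in $(\mu_+,\infty)$, because the lift of this ray that starts at $w=0$ equals its own conjugate and so lies in $(0,1)$. Thus $\Phi(w)=1$ has a root in $(0,1)$ exactly when $\mu_+<1$, and the root is unique. In that case we define $L$ and $S>0$ by
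\begin{equation}
\label{eq:LS}
c=e^{-L},\qquad \Phi(e^{-S})=1.
\end{equation}

Suppose that some gains achieve $r$. Then $F$ maps a punctured disk of radius slightly above $1/r$ into $\Omega$, and takes a small loop around $0$ to a single loop around $\infty$. It therefore lifts to $F=\Phi\circ W$, with $W(z)=cz+O(z^2)$ real on the real axis and $0<|W|<1$ for $z\ne0$. In particular $0<W(1)<1$, so $F(1)=1$ forces $\mu_+<1$ and $W(1)=e^{-S}$. Since $W(z)/z$ has no zeros, we can write
\begin{equation}
\label{eq:W}
W(z)=rz\,e^{-H(rz)},
\end{equation}
where $H$ is analytic on a neighborhood of the closed unit disk and
\begin{equation}
\label{eq:values}
H(0)=L-\gamma,\qquad H(r)=S-\gamma.
\end{equation}
The real part of $H$ is positive on the unit circle, and hence on a disk of radius slightly above 1. Harnack's inequality on that disk gives $|H(r)-H(0)|<r[H(r)+H(0)]$, or
\begin{equation}
\label{eq:harnack}
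|S-L|<r\,(S+L+2\ln r).
\end{equation}

Conversely, suppose that $\mu_+<1$ and that Eq.~\eqref{eq:harnack} holds for some $r\le1$. Then both values in Eq.~\eqref{eq:values} are positive, and they are taken by
\begin{equation}
\label{eq:Hopt}
H(\zeta)=(L-\gamma)\frac{1+\tau\zeta}{1-\tau\zeta},\quad
\tau=\frac{S-L}{r(S+L-2\gamma)}.
\end{equation}
Because $|\tau|<1$, this function has positive real part on a neighborhood of the closed unit disk. Define $W$ by Eq.~\eqref{eq:W} and put
\begin{equation}
\label{eq:kopt}
k(z)=\frac{1/z-\Phi(W(z))}{1-z}.
\end{equation}
Equation~\eqref{eq:values} removes the singularities at $z=0$ and $z=1$. The Taylor series of $k$ is therefore real and converges uniformly for $|z|\le1/r$. On that disk $\Phi\circ W$ stays a positive distance from $M$. Every long enough truncation of the series thus gives gains that satisfy Eq.~\eqref{eq:avoid}.

At $r=1$, Eq.~\eqref{eq:harnack} says that $L>0$. Its right side increases with $r$ wherever it is positive. We conclude that $M$ is controllable with some finite $N$ if and only if
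\begin{equation}
\label{eq:criterion}
c<1\quad\text{and}\quad M\cap[1,\infty)=\emptyset,
\end{equation}
and that $r_\infty$ is then the unique root in $(0,1)$ of
\begin{equation}
\label{eq:rinf}
r_\infty\,(S+L+2\ln r_\infty)=|S-L|.
\end{equation}
The second condition in Eq.~\eqref{eq:criterion} is the form taken here by Ushio's limitation.\cite{ushio}

For two points, $\Phi(w)=\mu_1+(\mu_2-\mu_1)/\ell(e^{i\phi}w)$ with a suitable $\phi$, where $\ell(u)=16u-128u^2+\cdots$ is the elliptic modular function written in terms of the nome. Hence $c=|\mu_2-\mu_1|/16$. A nonreal pair $\{\mu,\bar\mu\}$ is therefore controllable if and only if
\begin{equation}
|\mathrm{Im}\,\mu|<8,
\end{equation}
whatever its real part. This settles the case singled out in Ref.~\onlinecite{dks}.

From here on we return to 1-dimensional maps and take $M=[\mu_0-\delta,\mu_0+\delta]$. Then $\Phi(w)=\mu_0+c(w+1/w)$ with $c=\delta/2$, and
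\begin{equation}
\label{eq:interval}
L=\ln\frac2\delta,\qquad \cosh S=\frac{1-\mu_0}{\delta}.
\end{equation}
By Eq.~\eqref{eq:criterion}, every closed interval of length less than 4 to the left of 1 is controllable, however steep its slopes. We assume below that $0<\delta<2$ and $\mu_0\le-1$.

Next we find what is lost by keeping only $N$ differences. The idea of attaching a bounded univalent function to a polynomial is borrowed from Dubinin.\cite{dubinin} Put $m=N+1$, suppose that $N$ gains achieve $r$, and let $H$ be the function in Eq.~\eqref{eq:W}. The Green's function of the interval is $G(\xi)=-\ln|\Phi^{-1}(\xi)|$ off $M$, with $G=0$ on $M$. It is continuous and subharmonic, and grows as $\ln|\xi|+O(1)$. For $|\zeta|\ge1$ consider
\begin{equation}
v(\zeta)=G(F(\zeta/r))-N\ln|\zeta|-\mathrm{Re}\,H(1/\bar\zeta).
\end{equation}
This function is subharmonic, and it is bounded above because $F(z)=O(z^N)$ at infinity. Near the unit circle Eq.~\eqref{eq:W} gives
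\begin{equation}
v(\zeta)=\mathrm{Re}\,H(\zeta)-\mathrm{Re}\,H(1/\bar\zeta)-m\ln|\zeta|.
\end{equation}
Thus $v=0$ on the circle, and $v\le0$ outside it by the maximum principle. The outward derivative of $v$ cannot be positive, so
\begin{equation}
\label{eq:slope}
2\,\mathrm{Re}\,[\zeta H'(\zeta)]\le m\quad\text{for }|\zeta|=1.
\end{equation}

Now let $\Psi(\zeta)=\zeta e^{-2H(\zeta)/m}$, which maps the unit disk into itself. By Eq.~\eqref{eq:slope}, $\mathrm{Re}(\zeta\Psi'/\Psi)$ is nonnegative on the circle. It equals 1 at the origin, so it is positive inside. This is the criterion for $\Psi$ to be starlike, and in particular univalent.\cite{duren} Hence $g=\Psi/(1+\Psi)^2$ is univalent too. Koebe's growth theorem\cite{duren} states that a univalent $g$ with $g(0)=0$ obeys
\begin{equation}
|g(\zeta)|\ge|g'(0)|\frac{|\zeta|}{(1+|\zeta|)^2}.
\end{equation}
We apply it at $\zeta=r$, by continuity if $r=1$. From Eq.~\eqref{eq:values}, $g'(0)=e^{-2(L-\gamma)/m}$ and $\Psi(r)=e^{-\gamma-2(S-\gamma)/m}$. Since $e^{-2t}/(1+e^{-2t})^2=1/(4\cosh^2t)$, we obtain the necessary condition
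\begin{equation}
\label{eq:necessary}
\Lambda_m(S-\gamma,\gamma)\le L-\gamma,
\end{equation}
where
\begin{align}
\Lambda_m(B,\gamma)&=m\ln\frac{\cosh(\gamma/2+B/m)}{\cosh(\gamma/2)}\nonumber\\
&=\int_0^B\tanh\left(\frac\gamma2+\frac tm\right)dt.
\label{eq:Lambda}
\end{align}

Two known results are limiting cases of Eq.~\eqref{eq:necessary}. For $N=1$ it reduces to $1-\mu_0+\delta\le(1+r)^2$. If equality holds with $r<1$, the gain $f_aK_1=r^2$ puts both multipliers on $|\lambda|=r$ throughout $M$. Then $r_1=\sqrt{1-\mu_0+\delta}-1$, which becomes the optimum of Hellen and Thomas as $\delta\to0$. For general $N$ and $\delta\to0$ we have $S-L\to\ln(1-\mu_0)$, and the condition becomes $1-\mu_0\le(1+r)^m$. This is the exact bound for a known slope,\cite{blondel} with extremal characteristic polynomial $(\lambda+r)^m$.

For an illustration we use the 1-dimensional H\'enon map with the control applied to its offset,
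\begin{equation}
f(x,a)=a-\beta x^2,\qquad a_0=1.
\end{equation}
Here $f_a=1$ and $\mu=1-\sqrt{1+4\beta}$ at the positive fixed point. If $\beta$ may lie anywhere between $21/16$ and $2$, then $M=[-2,-1.5]$, $L=\ln8$, and $\cosh S=11$. One difference gives at best $r_1=\sqrt3-1\approx0.732$, while Eq.~\eqref{eq:rinf} gives $r_\infty\approx0.337$. The number of iterations per decade of asymptotic decay falls from 7.4 toward 2.1.

\section{Controller and gains}
Truncating Eq.~\eqref{eq:kopt} gives no direct control over $N$. We now build a controller with a prescribed number of gains. Given $m=N+1\ge2$ and $r=e^{-\gamma}\le1$, put
\begin{equation}
s=\gamma+\frac{3\ln m}{m},\qquad B=S+\ln 3m.
\end{equation}
We show that $N$ gains achieve $r$ whenever
\begin{equation}
\label{eq:sufficient}
\Lambda_m(B,s)\le L-s-\frac1m,
\end{equation}
which is Eq.~\eqref{eq:necessary} with slightly shifted arguments.

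The first stage is a polynomial that is large near $\zeta=1$ and moderate at the origin. Let $A=\Lambda_m(B,s)$, $b=e^{-A/m}<1$, and $\rho=e^{-s}$. With $T_m$ the Chebyshev polynomial, the right side of
\begin{equation}
\label{eq:Q0}
|Q_0(e^{i\theta})|^2=1+\frac4{m^2}\,T_m^2\!\left(\frac{\cos(\theta/2)}{b}\right)
\end{equation}
is a positive cosine polynomial of degree $m$ in $\theta$. By the Fej\'er--Riesz theorem, Eq.~\eqref{eq:Q0} defines a real polynomial $Q_0$ of degree $m$ with $Q_0(0)>0$ and no zeros in the closed unit disk. The minimum principle gives $|Q_0|\ge1$ there. The Chebyshev factor is Dolph's antenna pattern,\cite{dolph} and related polynomials occur in the work of Lachance, Saff, and Varga.\cite{lsv}

To estimate $Q_0$, let
\begin{equation}
\psi(\theta)=m\arccosh\max\left(1,\frac{|\cos(\theta/2)|}{b}\right).
\end{equation}
In Eq.~\eqref{eq:Q0} we have $|T_m|=\cosh\psi$ where $\psi>0$, and $|T_m|\le1$ elsewhere. Since $2/m^2\le1/m$, it follows that
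\begin{equation}
\label{eq:sandwich}
\psi-\ln m\le\ln|Q_0(e^{i\theta})|\le\psi+\frac1m.
\end{equation}
The harmonic extension of $\psi$ is explicit. Let $P$ be Pick's conformal map of the unit disk onto a slit disk, defined by
\begin{equation}
\label{eq:pick}
\frac{P}{(1+P)^2}=b^2\frac{\zeta}{(1+\zeta)^2},
\end{equation}
and put $h=-(m/2)\ln|P(\zeta)/\zeta|$. This function is harmonic in the disk and continuous up to the circle. At $\zeta=e^{i\theta}$ the right side of Eq.~\eqref{eq:pick} is $b^2/[4\cos^2(\theta/2)]$. Where this is at least $1/4$ we have $|P|=1$, and elsewhere $P=e^{-2\psi/m}$. Thus $h=\psi$ on the circle.

At the origin $h(0)=-m\ln b=A$. At $\zeta=\rho$, Eq.~\eqref{eq:pick} reads $\cosh[s/2+h(\rho)/m]=e^{A/m}\cosh(s/2)$, so $h(\rho)=B$. Extending Eq.~\eqref{eq:sandwich} into the disk and using Eq.~\eqref{eq:sufficient}, we get $\ln Q_0(0)\le L-s$ and $Q_0(\rho)\ge3e^S$. Multiplying $Q_0$ by a constant that is at least 1 then gives a polynomial $Q$ with
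\begin{equation}
\label{eq:Q}
Q(0)=\frac{\rho}{c},\qquad Q(\rho)\ge3e^S,
\end{equation}
and $|Q|\ge1$ on the closed unit disk.

The second stage turns $Q$ into a function $F$. For $0\le t\le1$ let $W_t(z)=\rho z/Q(t\rho z)$, let $V_t$ be its Taylor polynomial of degree $N$, and set
\begin{equation}
\label{eq:Ft}
F_t(z)=\mu_0+c\left[\frac{Q(t\rho z)}{\rho z}+V_t(z)\right].
\end{equation}
By Eq.~\eqref{eq:Q}, $F_t$ is $1/z$ plus a real polynomial of degree at most $N$. It differs from $\Phi\circ W_t$ by $c(V_t-W_t)$.

This difference is too small to bring $F_t$ into $M$. Put $q=\rho/r$. Then $q^m=m^{-3}<1/4\le(1-1/m)^m$, so $1-q>1/m$. Since $|W_t(z)|\le\rho|z|$ for $|z|\le1/\rho$, the coefficient of $z^j$ in $W_t$ is at most $\rho^j$ in modulus. For $|z|\le1/r$ we therefore have $|W_t|\le q$ and
\begin{equation}
\label{eq:error}
|V_t-W_t|\le\frac{q^m}{1-q}<(1-q)^2.
\end{equation}
On the other hand, for any point $\mu=\mu_0+2c\cos\phi$ of $M$ and $0<|w|\le q$,
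\begin{equation}
|\Phi(w)-\mu|=\frac{c\,|1-we^{i\phi}|\,|1-we^{-i\phi}|}{|w|}>c(1-q)^2.
\end{equation}
Hence every $F_t$ satisfies Eq.~\eqref{eq:avoid}.

The last stage tunes $t$ so that $F_t(1)=1$. At $t=0$ we have $V_0=W_0=cz$, and $F_0(1)=\mu_0+1+c^2<1$. At $t=1$, Eq.~\eqref{eq:error} and $W_1(1)>0$ give $V_1(1)>-1$, so
\begin{equation}
F_1(1)>\mu_0+c(3e^S-1)>\mu_0+2c\cosh S=1.
\end{equation}
By continuity $F_t(1)=1$ for some $t$ between 0 and 1. For this $t$, the coefficients of the polynomial
\begin{equation}
\label{eq:gains}
\sum_{j=1}^NK_jz^{j-1}=\frac{1/z-F_t(z)}{f_a\,(1-z)}
\end{equation}
are $N$ gains that achieve $r$.

\section{Results and discussion}
We now compare the bound in Eq.~\eqref{eq:necessary} with the performance guaranteed by Eq.~\eqref{eq:sufficient}, beginning with stabilization alone ($\gamma=0$). Define
\begin{equation}
\sigma_m(L)=m\arccosh e^{L/m}.
\end{equation}
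Equation~\eqref{eq:necessary} is then $S\le\sigma_m(L)$. For the controller, put $\eta=(1+3\ln m)/m$, which is below 1.54 for $m\ge2$. Dropping the denominator in Eq.~\eqref{eq:Lambda} shows that Eq.~\eqref{eq:sufficient} holds if $L>\eta$ and
\begin{equation}
\label{eq:middle}
S+\ln3+\tfrac52\ln m\le\sigma_m(L-\eta).
\end{equation}
The function $\sigma_m$ is increasing and concave and vanishes at zero, so $\sigma_m(L-\eta)\ge\sigma_m(L)-\sigma_m(\eta)$. The inequalities $\arccosh e^x\le x+\sqrt{2x}$ and $\sqrt x\le3+x/12$ give
\begin{equation}
\sigma_m(\eta)\le\eta+\sqrt{2+6\ln m}<4.8+\tfrac12\ln m.
\end{equation}
Thus $0<S\le\sigma_m(L)-3\ln m-6$ implies both $L>\eta$ and Eq.~\eqref{eq:middle}. For every $N\ge1$, $0<\delta<2$, and $\mu_0\le-1$, control with $N=m-1$ differences is therefore
\begin{subequations}
\label{eq:twosided}
\begin{align}
\text{impossible if}\quad S&>\sigma_m(L),\label{eq:impossible}\\
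\text{possible if}\quad S&\le\sigma_m(L)-3\ln m-6.
\end{align}
\end{subequations}

For fixed $\delta$ we have $\sigma_m(L)=\sqrt{2Lm}+o(1)$ and $S=\ln|\mu_0|+O(1)$. The least number of differences that controls $M$ is consequently
\begin{equation}
\label{eq:memory}
N_{\min}=\frac{(\ln|\mu_0|)^2}{2\ln(2/\delta)}\left[1+O\!\left(\frac{\ln\ln|\mu_0|}{\ln|\mu_0|}\right)\right]
\end{equation}
as $\mu_0\to-\infty$. Equivalently, the steepest controllable slope has magnitude $\exp[\sqrt{2N\ln(2/\delta)}+O(\ln N)]$. Any fixed uncertainty, however small, destroys the exponential growth $2^{N+1}-1$ that holds for a known slope. The cost can be large at moderate slopes too. Each single slope in $[-11.9,-8.1]$ can be controlled with three differences. The whole interval is controllable, but by Eq.~\eqref{eq:impossible} it needs at least 58.

The same two conditions determine the fastest transient. We keep $\delta$ fixed and let $S\to\infty$; the constants in the error terms depend only on $\delta$. Suppose that $N$ gains achieve $e^{-\gamma}$. Then $\gamma<L$ because $H(0)>0$. Keeping only the upper half of the integral in Eq.~\eqref{eq:necessary} gives
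\begin{equation}
\frac{S-\gamma}{2}\tanh\left(\frac\gamma2+\frac{S-\gamma}{2m}\right)\le L.
\end{equation}
Hence $\gamma=O(S^{-1})$ and $1/m=O(S^{-2})$. The argument of the hyperbolic tangent is then $O(S^{-1})$ over the whole integral. With $\tanh x=x+O(x^3)$, Eq.~\eqref{eq:necessary} yields
\begin{equation}
\label{eq:upper}
\frac{S\gamma}{2}+\frac{S^2}{2N}\le L+O(S^{-2}).
\end{equation}

Conversely, let $\gamma=2L/S-S/N-CS^{-2}\ln S$ with a constant $C>0$, and suppose that $\gamma\ge0$. Then $N\ge S^2/(2L)$. We use only the first $\min(N,\lfloor S^3\rfloor)$ gains and set the rest to zero. The corresponding $m$ has $\ln m=O(\ln S)$ and $1/m=O(S^{-2})$, so $B=S+O(\ln S)$ and $s=\gamma+O(S^{-2}\ln S)$. Since $\tanh x\le x$,
\begin{align}
\Lambda_m(B,s)+s+\frac1m&\le\frac{Bs}{2}+\frac{B^2}{2m}+O\!\left(\frac1S\right)\nonumber\\
&\le L-\frac{C\ln S}{2S}+O\!\left(\frac{\ln S}{S}\right).
\end{align}
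The constant in the last term does not depend on $C$, so Eq.~\eqref{eq:sufficient} holds once $C$ is large enough. Combining this with Eq.~\eqref{eq:upper} and $r_N\le1$, we find
\begin{equation}
\label{eq:tradeoff}
\ln\frac1{r_N}=\max\left(0,\ \frac{2L}{S}-\frac SN\right)+O\!\left(\frac{\ln S}{S^2}\right)
\end{equation}
uniformly in $N\ge1$. Uncertainty limits the decay rate to about $2L/S$, and finite memory subtracts $S/N$. To leading order, twice the minimal memory gives half of the best possible decay rate, and ten times the minimal memory gives nine tenths.

It is useful to compare Eq.~\eqref{eq:system} with recursive feedback, which also reuses earlier control signals.\cite{socolar,claussen} There $k(z)$ is a real rational function with no pole at 0 or 1. If $k$ has no pole in $|z|\le1/r$, the derivation of Eq.~\eqref{eq:harnack} is unchanged. A filter whose own modes decay faster than $r^n$ therefore cannot achieve $r<r_\infty$.

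If poles are allowed, they become zeros of $W=\Phi^{-1}\circ F$, and Tannenbaum's argument\cite{tannenbaum} applies in its usual form. The function $W(\zeta/r)/\zeta$ maps the closed unit disk into the open one, with values $c/r$ at $0$ and $e^{-S}/r$ at $r$. By the Schwarz--Pick lemma this requires $r^2>|c-e^{-S}|+ce^{-S}$, and a real fractional linear map shows that the condition is sufficient. For the H\'enon example the limiting factor is 0.292, close to $r_\infty\approx0.337$. For steep slopes it tends to $\sqrt{\delta/2}$ while $r_\infty\to1$, so recursion then gives a speed that no number of stored differences can match.

In summary, we have characterized the compact sets of slopes or eigenvalues that one first difference controller can stabilize, and found the best convergence factor for each. For intervals we have located the limit of control with $N$ differences to within $3\ln(N+1)+6$ in $S$, and obtained the leading behavior of the minimal memory and the fastest transient. The exact value of $r_N$ for general $N\ge2$ remains open. The analysis is local, and it assumes a known $f_a$ and a constant slope. Large gains can amplify noise and shrink the window in which control may be switched on, and an experiment on a steep map would have to allow for both effects.

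\end{document}
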